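# The Calabi invariant and the translation number from one Stokes formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maruyama proved that two extensions of the Calabi invariant to area-preserving diffeomorphisms of the closed disk are related by $p^*\overline\tau+2R=\pi^2\,\widetilde{\mathrm{rot}}$. We give a short proof directly from the definitions, by applying Stokes' theorem to one explicit product of two 1-forms on $[0,1]\times D$. The three terms of the identity come from the top, the interior and the side of this cylinder. Maruyama's two companion theorems follow from the same forms.

## 1. The theorem

Let $D\subset\mathbb R^2$ be the closed unit disk, with $\omega=dx\wedge dy$ and $\partial D=\mathbb R/2\pi\mathbb Z$. Let $G$ be the group of smooth diffeomorphisms of $D$ preserving $\omega$. They need not fix the boundary pointwise. For any 1-form $\eta$ with $d\eta=\omega$, put
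$$\tau_\eta(g)=\int_D g^*\eta\wedge\eta .$$

An *isotopy* is a smooth path $I=(g_t)_{0\le t\le1}$ in $G$ with $g_0=\mathrm{id}$. Its vector field $X_t$ and its Hamiltonian $f_t$ are defined by
$$\partial_tg_t=X_t\circ g_t,\qquad i_{X_t}\omega=df_t,\qquad f_t|_{\partial D}=0 .$$
The isotopy determines a lift $\varphi:\mathbb R\to\mathbb R$ of $g_1|_{\partial D}$. This lift is increasing, and $\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$. Put
$$R(I)=\int_0^1\Big(\int_D f_t\,\omega\Big)dt,\qquad \widetilde{\mathrm{rot}}(I)=\lim_{n\to\infty}\frac{\varphi^n(0)}{2\pi n}.$$
The second quantity is Poincaré's translation number.

**Theorem 1** (Maruyama [Ma, Theorem 1.1]). *For every primitive $\eta$ and every isotopy $I$, the limit $\overline\tau(g_1)=\lim_{n\to\infty}\tau_\eta(g_1^n)/n$ exists, and*
$$\overline\tau(g_1)+2R(I)=\pi^2\,\widetilde{\mathrm{rot}}(I).$$
*That is, $p^*\overline\tau+2R=\pi^2\,\widetilde{\mathrm{rot}}$ on the universal cover $p:\widetilde G\to G$.*

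Besides Stokes' theorem, we use only the standard facts that the statement presupposes: Poincaré's limit exists, $G$ is connected, and elements of $\widetilde G$ are represented by isotopies.

## 2. Earlier proofs and what is new

**The original proof.** The proof in [Ma] has four ingredients.

1. Moriyoshi's transgression formula [Mo] expresses the coboundary of $\tau_\lambda$, for $\lambda=\frac12r^2d\theta$, through a bounded Euler cocycle. Together with a comparison of $\tau_\eta$ and $\tau_\lambda$, it gives the existence of $\overline\tau$.
2. The map $R$ is a well-defined homomorphism on $\widetilde G$. This is quoted from Banyaga [Ba].
3. A boundary formula for $\tau_\eta+2R$, which is (3) below, is quoted from Tsuboi [Ts, Lemma 1.5].
4. The mean displacement of $\varphi$ is shown to be a quasi-morphism. A uniform convergence argument identifies its homogenization with the translation number.

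**The action-function route.** The shortest self-contained argument I can assemble from the literature uses the action function. See [MS, Lemma 10.27] for compactly supported maps and [ABHS, §2] for the closed disk. It reaches (3) in four steps.

- Cartan's formula, integrated in time, gives $g_1^*\eta-\eta=dA$, where $A=\int_0^1(f_t+\eta(X_t))\circ g_t\,dt$.
- An integration by parts gives $\tau_\eta(g_1)=\int_{\partial D}A\eta-\int_DA\omega$.
- Contracting $\eta\wedge\omega=0$ with $X_t$ gives $\eta(X_t)\,\omega=\eta\wedge df_t$.
- A second integration by parts then gives $\int_DA\omega=2R(I)$.

Joly [Jo, Theorem 1.4] proves a version of the relation using action functions, invariant measures on the boundary, and average winding numbers. His result also covers $C^1$ maps and the winding-number interpretation, which we do not treat.

**What is new.** The contribution is the proof, and specifically the one-line identity (2).

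- It replaces the four steps above by one use of the Leibniz rule and one of Stokes' theorem. No action function is constructed, and the integral $\int_D\eta(X_t)\,\omega$ never has to be evaluated.
- The proof treats all primitives $\eta$ at once. It uses no cocycles, quasi-morphisms, invariant measures or interchange of limit and integral.
- None of ingredients 1–4 is assumed. Tsuboi's formula is proved along the way. The quasi-morphism property of $\tau_\eta$ and the homotopy invariance of $R$ become corollaries.

**Credit for ideas.** The form $a+\kappa$ below is the Poincaré–Cartan form pulled back along the flow, and (1) expresses its classical invariance. Viewing the Calabi invariant as a three-dimensional helicity integral is an idea of Gambaudo and Ghys [GG]; see also [De] and [MSp, §7]. Pairing a potential with a reference potential, as we do with $a$ and $b$, is familiar from the relative helicity of Finn and Antonsen [FA].

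## 3. Proof of Theorem 1

**Step 1: Stokes' theorem on the cylinder.** Orient $M=[0,1]\times D$ by $dt\wedge\omega$. Let $a$ and $b$ be the pullbacks of $\eta$ under the maps $(t,z)\mapsto g_t(z)$ and $(t,z)\mapsto z$ respectively. Put
$$K(t,z)=f_t(g_t(z)),\qquad \kappa=K\,dt .$$

The form $da$ restricts to $g_t^*\omega=\omega$ on each slice $\{t\}\times D$. For $v$ tangent to a slice, $da(\partial_t,v)=\omega(X_t,(g_t)_*v)=dK(v)$. Hence $da=\omega+dt\wedge dK=db-d\kappa$, that is,
$$d(a+\kappa)=db,\qquad d(b-\kappa)=da. \tag{1}$$
Also $a\wedge da=b\wedge db=0$, since both are pullbacks of a 3-form on a surface. Therefore
$$d\big[(a+\kappa)\wedge(b-\kappa)\big]=db\wedge(b-\kappa)-(a+\kappa)\wedge da=-2K\,dt\wedge\omega. \tag{2}$$

Integrate over $M$. The right side gives $-2R(I)$, because $g_t$ preserves area. The form $\kappa$ restricts to zero on $\partial M$, because $dt=0$ on the two ends and $K=0$ on the side. So Stokes' theorem gives $\int_{\partial M}a\wedge b=-2R(I)$.

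The top contributes $\tau_\eta(g_1)$, and the bottom contributes $0$ since $\eta\wedge\eta=0$. The side is oriented by $d\theta\wedge dt$, and there $a\wedge b=a(\partial_t)\,dt\wedge\eta$. Thus
$$\tau_\eta(g_1)+2R(I)=\int_{\partial D}\ell\,\eta, \tag{3}$$
where $\ell(z)=\int_0^1a(\partial_t)\,dt$ is the integral of $\eta$ along the boundary trajectory $t\mapsto g_t(z)$.

**Step 2: iteration.** Since $\int_{\partial D}\eta=\pi$, on $\partial D$ we have $\eta=\frac12d\theta+du$ for a periodic function $u$. So
$$\ell(\theta)=\tfrac12\big(\varphi(\theta)-\theta\big)+u(\varphi(\theta))-u(\theta).$$
For $\theta\in[0,2\pi]$, the number $\varphi(\theta)-\varphi(0)$ also lies in $[0,2\pi]$. Hence
$$|\varphi(\theta)-\theta-\varphi(0)|\le2\pi,\qquad\text{and so}\qquad \big|\ell-\tfrac12\varphi(0)\big|\le c:=\pi+2\max|u|. \tag{4}$$
By (3),
$$\Big|\tau_\eta(g_1)+2R(I)-\frac\pi2\,\varphi(0)\Big|\le C:=c\int_{\partial D}|\eta|, \tag{5}$$
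and $C$ does not depend on the isotopy.

Given isotopies $I=(g_t)$ and $J=(h_t)$, let $IJ$ be the path $(h_t)$ followed by $(g_th_1)$, smoothly reparametrized by $[0,1]$. The path $(g_th_1)$ has the same vector field as $(g_t)$, and reparametrization does not change the integral defining $R$. So $R(IJ)=R(I)+R(J)$.

In particular, $I^n$ has endpoint $g_1^n$, boundary lift $\varphi^n$, and $R(I^n)=nR(I)$. Apply (5) to $I^n$ and divide by $n$:
$$\Big|\frac{\tau_\eta(g_1^n)}n+2R(I)-\pi^2\,\frac{\varphi^n(0)}{2\pi n}\Big|\le\frac Cn .$$
Letting $n\to\infty$ proves both the existence of $\overline\tau(g_1)$ and the identity. $\qquad\blacksquare$

## 4. The earlier inputs as corollaries

The proof of Theorem 1 is complete. We now recover the properties of $\overline\tau$ and $R$ that are proved or quoted beforehand in [Ma].

**Corollary 2.**

1. *The function $\overline\tau$ does not depend on $\eta$.*
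2. *The map $R$ is a well-defined homomorphism on $\widetilde G$.*
3. *The function $\tau_\eta$ is a quasi-morphism, with homogenization $\overline\tau$.*
4. *If $g$ fixes $\partial D$ pointwise, then $\overline\tau(g)$ equals the Calabi invariant $\tau_\eta(g)$.*

*Proof.* 1. The other two terms in Theorem 1 do not involve $\eta$.

2. By Theorem 1, $R(I)$ depends only on $g_1$ and $\varphi$, hence only on the homotopy class of $I$. Additivity was shown in Step 2.

3. The first inequality in (4) holds for all real $\theta$, by periodicity. Take $\theta=\psi(0)$, where $\psi$ is the boundary lift of $J=(h_t)$. Then (5), applied to $I$, $J$ and $IJ$, gives
$$|\tau_\eta(g_1h_1)-\tau_\eta(g_1)-\tau_\eta(h_1)|\le3C+\pi^2 .$$

4. For an isotopy ending at $g$, we have $\varphi(\theta)=\theta+2\pi k$ with $k\in\mathbb Z$. Thus $\ell=\pi k$ and $\widetilde{\mathrm{rot}}(I)=k$. By (3) and Theorem 1, both $\tau_\eta(g)$ and $\overline\tau(g)$ equal $\pi^2k-2R(I)$. $\qquad\blacksquare$

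## 5. The two companion theorems

Let $G_o\subset G$ be the stabilizer of the origin $o$. It is connected, being the fibre of the evaluation fibration $G\to\operatorname{int}D$, whose base is contractible. Fix a path $\gamma:[0,1]\to D$ from $o$ to $\partial D$. For $g\in G_o$ and an isotopy $I$ in $G_o$, put
$$\sigma(g)=\int_\gamma(g^*\eta-\eta),\qquad S(I)=\int_0^1\Big(\int_\gamma i_{X_t}\omega\Big)dt=-\int_0^1f_t(o)\,dt .$$
As with $R$, we have $S(IJ)=S(I)+S(J)$.

**Theorem 3** ([Ma, Theorems 1.2 and 1.3]). *The limit $\overline\sigma(g)=\lim_{n\to\infty}\sigma(g^n)/n$ exists, and*
$$p^*\overline\sigma-S=\pi\,\widetilde{\mathrm{rot}}\quad\text{on }\widetilde{G_o}.$$
*Moreover, $\overline\tau-\pi\overline\sigma:G_o\to\mathbb R$ is a continuous surjective homomorphism.*

*Proof.* Pull $a+\kappa$ back to the square $[0,1]^2$ by $(t,s)\mapsto(t,\gamma(s))$. The result is closed by (1), because $db$ pulls back to zero. Its integrals along the two edge paths from $(0,0)$ to $(1,1)$ are therefore equal:
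$$-S(I)+\int_\gamma g_1^*\eta=\int_\gamma\eta+\ell(\gamma(1)).$$
By (4),
$$\big|\sigma(g_1)-S(I)-\tfrac12\varphi(0)\big|\le c. \tag{6}$$
Apply this to $I^n$, divide by $n$, and let $n\to\infty$. This gives $\overline\sigma(g_1)-S(I)=\pi\,\widetilde{\mathrm{rot}}(I)$. The arguments of Corollary 2, with (6) in place of (5), show that $\overline\sigma$ is independent of $\eta$ and $\gamma$, that $S$ is a homomorphism on $\widetilde{G_o}$, and that $\sigma$ is a quasi-morphism.

Combining this identity with Theorem 1 gives
$$(\overline\tau-\pi\overline\sigma)(g_1)=-2R(I)-\pi S(I).$$
The right side is additive, so $\overline\tau-\pi\overline\sigma$ is a homomorphism.

For surjectivity, take $g_t(r,\theta)=(r,\theta+t\alpha r^2)$ with $\alpha\in\mathbb R$. Then $f_t=\alpha(1-r^4)/4$, so $R=\pi\alpha/6$ and $S=-\alpha/4$. The homomorphism takes the value $-\pi\alpha/12$ at $g_1$, and this can be any real number.

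For continuity, let $q$ be $\tau_\eta$ or $\sigma$, and let $\Delta$ bound $|q(gh)-q(g)-q(h)|$. Then $|q(g^{nm})-m\,q(g^n)|\le m\Delta$. Dividing by $nm$ and letting $m\to\infty$ gives
$$\big|\overline q(g)-q(g^n)/n\big|\le\Delta/n .$$
So $\overline q$ is a uniform limit of the continuous functions $g\mapsto q(g^n)/n$, and is continuous. $\qquad\blacksquare$

## References

[ABHS] A. Abbondandolo, B. Bramham, U. L. Hryniewicz, P. A. S. Salomão, *Sharp systolic inequalities for Reeb flows on the three-sphere*, Invent. Math. 211 (2018), 687–778; arXiv:1504.05258.

[Ba] A. Banyaga, *Sur la structure du groupe des difféomorphismes qui préservent une forme symplectique*, Comment. Math. Helv. 53 (1978), 174–227.

[De] M. V. Deryabin, *Helicity-type integral invariants for Hamiltonian systems*, arXiv:0704.2879.

[FA] J. M. Finn, T. M. Antonsen, Jr., *Magnetic helicity: what is it and what is it good for?*, Comments Plasma Phys. Controlled Fusion 9 (1985), 111.

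[GG] J.-M. Gambaudo, É. Ghys, *Enlacements asymptotiques*, Topology 36 (1997), 1355–1379.

[Jo] B. Joly, *The Calabi invariant for Hamiltonian diffeomorphisms of the unit disk*, arXiv:2102.09352.

[Ma] S. Maruyama, *The translation number and quasi-morphisms on groups of symplectomorphisms of the disk*, Ann. Inst. Fourier 72 (2022), 1819–1830; arXiv:1912.10863.

[Mo] H. Moriyoshi, *The Calabi invariant and central extensions of diffeomorphism groups*, in Geometry and Topology of Manifolds, Springer Proc. Math. Stat. 154 (2016), 283–297.

[MS] D. McDuff, D. Salamon, *Introduction to Symplectic Topology*, 2nd ed., Oxford University Press, 1998.

[MSp] S. Müller, P. Spaeth, *Helicity of vector fields preserving a regular contact form and topologically conjugate smooth dynamical systems*, arXiv:1106.1968.

[Ts] T. Tsuboi, *The Calabi invariant and the Euler class*, Trans. Amer. Math. Soc. 352 (2000), 515–524.
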